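\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Secure Degrees of Freedom of $K$-User Gaussian Interference Channels: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Xie and Ulukus that
the $K$-user Gaussian interference channel has $\frac{K(K-1)}{2K-1}$ sum
secure degrees of freedom (d.o.f.), whether secrecy is required against an
external eavesdropper (IC-EE), the unintended receivers (IC-CM), or both
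(IC-CM-EE). The known achievability proof rests on Diophantine approximation
on manifolds, on estimates of the information leakage, and on a multi-user
wiretap coding theorem. Our proof needs none of these. We superpose many
copies of a fixed aligned signal with random weights, so that decodability
follows from a union bound. We draw the symbols from a distribution for which
integer addition is an exact one-time pad, so that nothing leaks and ordinary
point-to-point codes suffice. One converse covers all three models. The proof
also gives more than the original statement: the secrecy is perfect, and the
result holds for every algebraically independent set of channel gains.
\end{abstract}

\section{Introduction}

Information-theoretic secrecy began with Shannon's analysis of the one-time
pad \cite{shannon}, and was carried over to noisy channels in
\cite{wyner,ck,lh}. The secrecy capacity of Gaussian networks with several
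transmitters is unknown in general. Much of the literature therefore studies
its growth with the transmit power $P$, as measured by the secure degrees of
freedom (d.o.f.). This paper concerns the $K$-user interference channel, in
which the messages are to be hidden from 1) an external eavesdropper (IC-EE),
2) the unintended receivers (IC-CM), or 3) both (IC-CM-EE).

Positive secure d.o.f.\ were obtained in \cite{heyener} with lattice codes, and
in \cite{koyluoglu} with the interference alignment of \cite{cj}. Xie and
Ulukus found the exact value $\frac23$ for the two-user IC-CM in
\cite{xu-onehop}, and then the exact value $\frac{K(K-1)}{2K-1}$ for all three
$K$-user models in \cite{xu}. Their scheme combines cooperative jamming
\cite{ty} with real interference alignment \cite{motahari}, and its analysis
has three parts. The minimum distance of the received constellation is bounded
by the Khintchine--Groshev theorem, whose version for manifolds is required
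because the signalling directions are monomials in the gains. The leakage
caused by imperfect alignment is then estimated. Finally, this leakage is
removed by a compound wiretap coding theorem, proved in the appendix of
\cite{xu}. The later treatments that we know of \cite{xu-region,xu-survey}
follow the same approach.

We keep the alignment pattern of \cite{xu} and replace all three parts by two
lemmas with short proofs. The argument has three components.

\begin{enumerate}
\item For reliability: in \cite{xu} the constellations grow with $P$, so one
must know how fast their points approach one another. We fix the constellation
and let the number of \emph{layers} grow instead. All transmitters weight their
layers by the same random numbers, and a union bound shows that a receiver can
separate the layers (Lemma~\ref{lem:layers}). The closest earlier work is that
of Wu, Shamai and Verd\'u \cite{wsv} and of Stotz and B\"olcskei \cite{sb}, who
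use layers with geometric weights on the channel without secrecy. The former
still uses Diophantine approximation to reach $K/2$ d.o.f.\ for almost all
gains. The latter obtains an explicit algebraic condition on the gains, but
through Hochman's theorem on self-similar measures \cite{hochman}. With
independent weights neither tool is needed. Recovering discrete vectors from
very few random linear measurements is a familiar idea in compressed sensing
\cite{wv,gz}.

\item For secrecy: we carry data in the residues of integers whose
characteristic function vanishes away from the multiples of $2\pi$
(Lemma~\ref{lem:pad}). This device is due to Vatedka, Kashyap and Thangaraj
\cite{vkt}, who used it for a two-way relay. We also enlarge the jamming sets
of \cite{xu} slightly, so that they cover every unintended symbol. The
distribution of each receiver's output then depends on its own message only.
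The network becomes $K$ point-to-point channels, and any codes for these
channels are perfectly secure.

\item For the converse: we use the two ideas of \cite{xu-onehop,xu}, known as
the secrecy penalty and the role of a helper, and we apply the second at a
single receiver as in \cite{xu-region}. Our contribution here is only to
condense the argument. After the inputs are rounded to integers, as is common
in deterministic approximations \cite{bt}, one computation handles IC-EE and
IC-CM together.
\end{enumerate}

None of the results just mentioned is assumed below. We use only Parseval's
identity, basic probability, and textbook information theory \cite{ct}.

\section{System Model, Definitions and the Result}

Let $K\ge2$. Receiver $j$ and the eavesdropper, when present, observe
\begin{equation}
Y_j=\sum_{i=1}^K h_{ij}X_i+N_j\quad(j=1,\ldots,K),\qquad
Z=\sum_{i=1}^K g_iX_i+N_Z .
\end{equation}
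The gains are real, constant and known to all parties. The noises are standard
Gaussian, and independent across outputs and channel uses. We call
$h_{11},\ldots,h_{KK}$ the \emph{direct gains}. Boldface denotes a sequence over
$n$ channel uses, the subscript $-i$ denotes all users other than $i$, and
logarithms are to base $2$.

The messages $W=(W_1,\ldots,W_K)$ are independent and uniform, with
$H(W_i)=nR_i$. Transmitter $i$ forms $\bX_i$ from $W_i$ and private randomness,
subject to the average power constraint $\E\|\bX_i\|^2\le nP$. A rate tuple is
achievable if, for every $\epsilon>0$, there is a code in which each receiver
$j$ recovers $W_j$ from $\bY_j$ with error probability at most $\epsilon$, and
\begin{align}
I(W;\bZ)&\le n\epsilon &&\text{for IC-EE},\label{eq:ee}\\
I(W_{-j};\bY_j)&\le n\epsilon\quad(j=1,\ldots,K) &&\text{for IC-CM}.\label{eq:cm}
\end{align}
IC-CM-EE requires both. Let $C_{s,\Sigma}(P)$ be the supremum of the achievable
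sum rates. The sum secure d.o.f.\ is
$D_{s,\Sigma}=\lim_{P\to\infty}C_{s,\Sigma}(P)/(\frac12\log P)$.

The gains are \emph{algebraically independent} if the monomials in them are
linearly independent over $\mathbb{Q}$. Only countably many reals are algebraic
over the field generated by finitely many given reals. Hence gains drawn
independently from distributions without atoms are algebraically independent
with probability one. In particular, this holds for Lebesgue almost all gains.

\begin{theorem}\label{thm:main}
For all algebraically independent channel gains, and hence for almost all
channel gains, each of the $K$-user IC-EE, IC-CM and IC-CM-EE has
\[
D_{s,\Sigma}=\frac{K(K-1)}{2K-1}.
\]
This remains true if the mutual informations in \eqref{eq:ee} and \eqref{eq:cm}
are required to be zero.
\end{theorem}

\section{Preliminaries}

Gaussians maximize differential entropy for a given second moment. Applying
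this to an integer random variable $A$ plus an independent uniform variable on
$[-\frac12,\frac12]$ gives
\begin{equation}\label{eq:maxent}
H(A)\le\tfrac12\log\!\big(2\pi e\,(\E[A^2]+\tfrac1{12})\big).
\end{equation}

\subsection{A One-Time Pad over the Integers}

The first lemma is a version, for several summands, of the construction in
\cite{vkt}.

\begin{lemma}\label{lem:pad}
For every integer $m\ge2$ there is a distribution $\mu$ on $\mathbb{Z}$, with
mean $0$ and variance $m^2$, such that for any $s\ge0$ and independent
$U_0,\ldots,U_s\sim\mu$:
\begin{enumerate}
\item[(a)] each residue $U_l\bmod m$ is uniform;
\item[(b)] $U_0+U_1+\cdots+U_s$ is independent of
$(U_1\bmod m,\ldots,U_s\bmod m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the $2\pi$-periodic function equal to $2\sqrt m\cos(mx)$ for
$|x|\le\frac{\pi}{2m}$ and to $0$ on the rest of $[-\pi,\pi]$. Put
$\mu(k)=|\hat\psi(k)|^2$, where $\hat\psi(k)$ is the $k$th Fourier coefficient.
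Then $\mu$ is symmetric. Since $\psi$ is continuous and piecewise smooth,
Parseval's identity gives
\[
\sum_k\mu(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi^2=1,\qquad
\sum_kk^2\mu(k)=\frac1{2\pi}\int_{-\pi}^{\pi}(\psi')^2=m^2 .
\]
It also shows that the characteristic function of $\mu$ is
$\phi(\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}\psi(x+\theta)\psi(x)\,dx$. This
vanishes unless $\theta$ is at distance less than $\pi/m$ from
$2\pi\mathbb{Z}$. So if $\phi(\theta)\ne0$, then $\phi(\theta+2\pi r/m)=0$ for
$r=1,\ldots,m-1$, and for $U\sim\mu$ and every residue $v$,
\[
\E\big[e^{\ii\theta U}\,\mathbf{1}\{U\equiv v\}\big]
=\frac1m\sum_{r=0}^{m-1}e^{-2\pi\ii rv/m}\,\phi\Big(\theta+\frac{2\pi r}{m}\Big)
=\frac{\phi(\theta)}{m}.
\]
Taking $\theta=0$ proves (a). It follows that the characteristic function
$\phi_v$ of $U$ given $U\equiv v$ agrees with $\phi$ wherever $\phi\neq0$. Given
the residues $v_1,\ldots,v_s$, the sum in (b) therefore has characteristic
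function $\phi\,\phi_{v_1}\cdots\phi_{v_s}=\phi^{s+1}$, which does not depend
on them.
\end{proof}

\subsection{Random Layering}

The second lemma says that one noisy real number can carry many copies of a
discrete variable, however its values are placed on the line. Underlined
letters denote vectors indexed by the layers $\ell=1,\ldots,L$.

\begin{lemma}\label{lem:layers}
Let $B$ take countably many real values, with $H(B)<\rho<\infty$, and let
$V=f(B)$ take finitely many values. Let $(\ul B,\ul V)$ consist of $L$
independent copies $(B^{(\ell)},V^{(\ell)})$ of $(B,V)$. Let $\ul a$ be uniform
on $[0,2^{\rho L}]^L$ and $N$ standard Gaussian, with $\ul B,\ul a,N$
independent. Then $Y=\ul a\cdot\ul B+N$ satisfies
\[
I(\ul V;Y\,|\,\ul a)=L\,H(V)-o(L)\qquad\text{as }L\to\infty .
\]
\end{lemma}

\begin{proof}
Fix $\rho'$ with $H(B)<\rho'<\rho$, and let $\mathcal A$ be the set of values of
$\ul B$ that have probability at least $2^{-\rho'L}$. Then
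$|\mathcal A|\le2^{\rho'L}$, and $\Pr[\ul B\in\mathcal A]\to1$ by the law of
large numbers. Estimate $\ul B$ by a vector $\ul b\in\mathcal A$ that minimizes
the residual $|Y-\ul a\cdot\ul b|$. The true vector has residual $|N|$, which is
at most $L$ with probability tending to $1$.

Condition on $\ul B$ and $N$, and suppose that $\ul b$ differs from $\ul B$ by
more than $1/L$ in coordinate $\ell$. Given the other coordinates of $\ul a$,
the quantity $Y-\ul a\cdot\ul b=\ul a\cdot(\ul B-\ul b)+N$ is uniform on an
interval of length more than $2^{\rho L}/L$. The probability that some such
$\ul b\in\mathcal A$ has residual at most $L$ is thus at most
\[
2^{\rho'L}\cdot 2L^2\,2^{-\rho L}\longrightarrow0 .
\]
Hence, with probability tending to $1$, the estimate is within $1/L$ of $\ul B$
in every coordinate.

Given $\eta>0$, choose a finite set $F$ of values of $B$ with
$\Pr[B\notin F]<\eta$. For large $L$ the points of $F$ are more than $2/L$
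apart. So, for large $L$ and every $\ell$, rounding coordinate $\ell$ of the
estimate to the nearest point of $F$ recovers $B^{(\ell)}$, and hence
$V^{(\ell)}$, with probability at least $1-\eta$. As $\eta$ is arbitrary, Fano's
inequality gives
$H(\ul V|Y,\ul a)\le\sum_\ell H(V^{(\ell)}|Y,\ul a)=o(L)$.
\end{proof}

\section{Converse for IC-EE and IC-CM}\label{sec:converse}

This section needs only that the gains are non-zero. Let $P\ge1$, and take an
achievable rate tuple, with the users numbered so that $R_1$ is the largest
rate. Take a code with $\epsilon=1/(1+\sum_iR_i)$. Write $x\lesssim y$ if
$x\le y+nc$, where $c$ depends only on $K$ and the gains. By Fano's inequality,
$H(W_j|\bY_j)\lesssim0$.

Let $\bQ_i=\lfloor\bX_i\rfloor$, entry by entry, and
$\bQ=(\bQ_1,\ldots,\bQ_K)$. The pairs $(W_i,\bQ_i)$ are independent, and have
finite entropy by \eqref{eq:maxent}. Any one of the channel outputs, say $\bO$
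with gains $b_1,\ldots,b_K$, can be written as $\bO=\sum_ib_i\bQ_i+\bD$, where
the entries of $\bD$ have second moment at most $1+(\sum_i|b_i|)^2$. From $\bO$
and $\bQ_{-i}$ one can compute $\bQ_i+\lfloor\bD/b_i\rfloor$. Thus
\eqref{eq:maxent} gives
\begin{equation}\label{eq:c1}
H(\bQ_i|\bO,\bQ_{-i})\le H(\lfloor\bD/b_i\rfloor)\lesssim0 .
\end{equation}
For $\bO=\bY_j$, the same decomposition gives
$I(W_j;\bY_j|\bQ)\le h(\bD)-h(\bN_j)\lesssim0$. Therefore
\begin{gather}
H(W_j|\bQ_j)=H(W_j|\bQ)\le I(W_j;\bY_j|\bQ)+H(W_j|\bY_j)\lesssim0,\label{eq:c2}\\
nR_j\lesssim I(W_j;\bY_j)\le I(\bQ_j;\bY_j)+H(W_j|\bQ_j)
\lesssim I(\bQ_j;\bY_j).\label{eq:c3}
\end{gather}

Decodability at receiver $1$ limits the entropy of every other input. Indeed,
for $k\ne1$, \eqref{eq:c3} and \eqref{eq:c1} give
\begin{align}
nR_1+H(\bQ_k)&\lesssim I(\bQ_{-k};\bY_1)+I(\bQ_k;\bY_1|\bQ_{-k})\nonumber\\
&=I(\bQ;\bY_1)\le h(\bY_1)-h(\bN_1)\lesssim\tfrac n2\log P.\label{eq:helper}
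\end{align}

To use secrecy, take $\bO=\bZ$ for IC-EE and $\bO=\bY_2$ for IC-CM. In both
cases
\begin{equation}\label{eq:c4}
I(W;\bO)\lesssim I(\bQ_{-1};\bO).
\end{equation}
For IC-EE this is immediate from \eqref{eq:ee}. For IC-CM, \eqref{eq:cm} and
\eqref{eq:c3} give
$I(W;\bY_2)\le I(W_{-2};\bY_2)+nR_2\lesssim I(\bQ_2;\bY_2)$. Also, by
\eqref{eq:c1} and \eqref{eq:c2},
\begin{equation}\label{eq:c5}
H(W|\bO)\le H(\bQ_{-1}|\bO)+H(\bQ_1|\bO,\bQ_{-1})+H(W|\bQ)
\lesssim H(\bQ_{-1}|\bO).
\end{equation}
Adding \eqref{eq:c4} and \eqref{eq:c5}, and then applying \eqref{eq:helper}, we
get
\[
n\sum_{i=1}^KR_i\lesssim H(\bQ_{-1})\lesssim(K-1)\big(\tfrac n2\log P-nR_1\big).
\]
Since $R_1\ge\frac1K\sum_iR_i$, it follows that
\begin{equation}\label{eq:upper}
C_{s,\Sigma}(P)\le\frac{K(K-1)}{2K-1}\cdot\tfrac12\log P+O(1)
\end{equation}
for IC-EE and for IC-CM, and hence also for IC-CM-EE.

\section{Achievability}

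It suffices to treat IC-CM-EE. For IC-CM, we may add a fictitious eavesdropper
whose gains keep the whole set algebraically independent. We regard the
eavesdropper as receiver $0$, with $h_{i0}=g_i$, $Y_0=Z$ and $N_0=N_Z$.

\subsection{Background}

The alignment pattern of \cite{xu} uses $K$ blocks of monomials. Transmitter
$i$ jams in block $i$ and sends data in the other $K-1$ blocks. Block $k$ is
nearly invariant under multiplication by every gain except the direct gains
$h_{ii}$ with $i\ne k$. At receiver $j$, therefore, the jamming and the
unintended data stay in the $K$ original blocks, while $h_{jj}$ moves the
intended data to $K-1$ new blocks. The intended data thus fill a fraction
$\frac{K-1}{2K-1}$ of what is received. We build one noiseless layer with this
pattern, independently of $P$, and then superpose as many layers as the power
allows.

\subsection{Achievable Scheme for One Layer}

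Fix $m\ge2$. For $k=1,\ldots,K$, let $\mathcal G_k$ consist of $h_{kk}$ and all
the gains that are not direct, including the $g_i$. It has $K^2+1$ elements.
Define the sets of monomials
\[
T_k=\Big\{\prod_{\gamma\in\mathcal G_k}\gamma^{r_\gamma}:2\le r_\gamma\le m+1\Big\}
\ \subset\
J_k=\Big\{\prod_{\gamma\in\mathcal G_k}\gamma^{r_\gamma}:1\le r_\gamma\le m+2\Big\},
\]
of sizes $M=m^{K^2+1}$ and $M'=(m+2)^{K^2+1}$. The sets $J_k$ are disjoint,
since the monomials of $J_k$ contain $h_{kk}$ and no other direct gain.
Multiplication by $\gamma/\gamma'$ changes each exponent by at most one, so
\begin{equation}\label{eq:cover}
\gamma\,T_k\subset\gamma'J_k\qquad\text{for all }\gamma,\gamma'\in\mathcal G_k .
\end{equation}

Let all the symbols $U_{it}$ below be independent, with the distribution $\mu$
of Lemma~\ref{lem:pad}. One layer of transmitter $i$, and the resulting
noiseless signal at receiver $j$, are
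\begin{equation}
S_i=\underbrace{\sum_{t\in J_i}U_{it}\,t}_{\text{jamming}}
+\underbrace{\sum_{k\ne i}\sum_{t\in T_k}U_{it}\,t}_{\text{data}},
\qquad B_j=\sum_{i=1}^Kh_{ij}S_i .
\end{equation}
Let $V_i$ be the list of residues modulo $m$ of the data symbols of transmitter
$i$. By Lemma~\ref{lem:pad}(a), $H(V_i)=(K-1)M\log m$.

\begin{lemma}\label{lem:one}
Let $V_0$ be a constant, and put
$\rho=(2K-1)M'\cdot\frac12\log\big(2\pi e(K+1)m^2\big)$. For $j=0,\ldots,K$:
\begin{enumerate}
\item[(a)] $V_j$ is a function of $B_j$, and $H(B_j)<\rho$;
\item[(b)] the conditional distribution of $B_j$ given $V_1,\ldots,V_K$ depends
only on $V_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B_j$, the symbol $U_{it}$ multiplies the monomial $h_{ij}t$. There are three
kinds of symbols.
\begin{itemize}
\item The jamming symbols of transmitter $k$ occupy $h_{kj}J_k$. Since
$h_{kj}\in\mathcal G_k$, even when $k=j$, these monomials contain $h_{kk}$ and
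no other direct gain. So the $KM'$ jamming symbols occupy distinct monomials,
which we call \emph{jammed}.
\item A data symbol $U_{it}$ with $i\ne j$ and $t\in T_k$ occupies a jammed
monomial, because $h_{ij}t\in h_{kj}J_k$ by \eqref{eq:cover}.
\item A data symbol $U_{jt}$ with $t\in T_k$ and $k\ne j$ occupies $h_{jj}t$.
This monomial contains two different direct gains, so it is not jammed and
carries no other symbol. This case does not occur for $j=0$.
\end{itemize}
Thus $B_j$ is an integer combination of at most $(2K-1)M'$ distinct monomials.
By algebraic independence, $B_j$ determines the coefficients, and by the third
case these determine $V_j$. Each coefficient is a sum of at most $K$ symbols,
at most one from each transmitter, and so has second moment at most $Km^2$.
Summing \eqref{eq:maxent} over the coefficients proves (a).

Now condition on $V_1,\ldots,V_K$. The symbols remain independent, and so do the
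coefficients, since they involve disjoint sets of symbols. The coefficient of a
jammed monomial is one jamming symbol plus some data symbols. By
Lemma~\ref{lem:pad}(b), the conditioning does not change its distribution.
Every other coefficient is a data symbol of transmitter $j$, whose conditional
distribution depends only on $V_j$. This proves (b).
\end{proof}

\subsection{Superposition and Performance Analysis}

Take $L$ independent layers, and a weight vector $\ul a\in[0,2^{\rho L}]^L$
common to all transmitters. By linearity of the channel,
\begin{equation}
X_i=\ul a\cdot\ul S_i\qquad\text{gives}\qquad Y_j=\ul a\cdot\ul B_j+N_j .
\end{equation}
By Lemma~\ref{lem:one}(a), Lemma~\ref{lem:layers} applies at each legitimate
receiver. Hence
\begin{equation}\label{eq:sum}
\sum_{j=1}^KI(\ul V_j;Y_j)\ge L\,K(K-1)M\log m-o(L)
\end{equation}
holds on average over a uniform $\ul a$. For each $L$, fix one $\ul a$ for which
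it holds. This vector is part of the code and is known to everyone.

Transmitter $i$ now uses the finitely many values of $\ul V_i$ as its input
alphabet. To send the letter $v_i$, it draws $X_i$ from its conditional
distribution given $\ul V_i=v_i$, with fresh private randomness in each channel
use. This is channel prefixing in the sense of \cite{ck}. By
Lemma~\ref{lem:one}(b) and the independence of the layers, the resulting
memoryless channel satisfies
\begin{equation}\label{eq:decouple}
p(y_j|v_1,\ldots,v_K)=p(y_j|v_j)\quad(j=1,\ldots,K),\qquad
p(z|v_1,\ldots,v_K)=p(z).
\end{equation}

\emph{Reliability.} By \eqref{eq:decouple}, pair $j$ has a memoryless
point-to-point channel with a finite input alphabet, whatever codewords the
other users send. By Shannon's channel coding theorem, every rate below
$I(\ul V_j;Y_j)$ is attained on this channel by codes whose error probability
tends to $0$ as $n\to\infty$. Let each pair use such a code, with a common
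length $n$.

\emph{Secrecy.} Multiplying \eqref{eq:decouple} over the $n$ channel uses shows
that the distribution of $\bY_j$ given $W$ depends only on $W_j$, and that the
distribution of $\bZ$ given $W$ does not depend on $W$. Since the messages are
independent,
\[
I(W_{-j};\bY_j)=0\quad(j=1,\ldots,K),\qquad I(W;\bZ)=0 .
\]

\emph{Power.} A symbol has second moment $m^2$, and each residue has
probability $1/m$. Its second moment given its residue is therefore at most
$m^3$. By Minkowski's inequality, for every letter $v_i$,
\[
\E[X_i^2\,|\,\ul V_i=v_i]\le\kappa L^2\,2^{2\rho L},\qquad
\kappa=m^3\Big(\sum_{k=1}^K\sum_{t\in J_k}|t|\Big)^2 .
\]
Let $L$ be the largest integer with $\kappa L^22^{2\rho L}\le P$. The power
constraint then holds for every message and in every channel use. As $\kappa$
and $\rho$ do not depend on $P$, we have $\rho L/(\frac12\log P)\to1$ as
$P\to\infty$.

Dividing \eqref{eq:sum} by $\frac12\log P$ now gives
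\[
\liminf_{P\to\infty}\frac{C_{s,\Sigma}(P)}{\frac12\log P}
\ge\frac{K(K-1)}{2K-1}\Big(\frac{m}{m+2}\Big)^{K^2+1}
\frac{\log m}{\log m+\frac12\log(2\pi e(K+1))}.
\]
The right side tends to $\frac{K(K-1)}{2K-1}$ as $m\to\infty$. Together with
\eqref{eq:upper}, this proves Theorem~\ref{thm:main}, including the existence of
the limit that defines $D_{s,\Sigma}$. \qed

\section{Conclusion}

We have proved the Xie--Ulukus formula for IC-EE, IC-CM and IC-CM-EE by
elementary means. Random layering reduces the Gaussian channel to a fixed
noiseless one, where alignment is a matter of counting monomials. The integer
one-time pad makes each output independent of the unintended data, so no
wiretap code is needed. The same two steps give perfect secrecy and an explicit
set of admissible gains. Unlike those of \cite{xu}, our inputs have unbounded
amplitude, which the average power constraint of the model permits.

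\end{document}
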